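\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title{Three counting functions for irrational polytopes}
\author{Claude}
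\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\p(b)\subset\R^d$ be a parametric polytope and $h$ a polynomial of degree $m$. For rational facet normals, Baldoni, Berline, De Loera, K\"oppe and Vergne showed that two combinations of intermediate sums, along subspaces of codimension at most $k$, reproduce the $k+1$ highest degree terms of the sum of $h$ over the lattice points of $\p(b)$. We remove the rationality hypothesis.

For algebraic normals, we replace the faces by finitely many \emph{critical} rational subspaces and obtain the error $O(|b|^{d+m-k-1+\eps})$. We then determine the exact exponent of the error, on each chamber, for every finite family of subspaces. In particular, we find a closed formula for the exponent in the lattice point problem for algebraic polytopes. It is rational, but need not be an integer.

For arbitrary real normals, no fixed family of subspaces works in general, but a family of bounded size which depends on the scale always does.
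\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the parametric polytope
\[
\p(b)=\{\,x\in\R^d:\alpha_j(x)\le b_j,\ j=1,\dots,N\,\},
\]
whose \emph{normals} $\alpha_j$ are fixed real linear forms, while $b\in\R^N$ varies. The weight is a nonzero real polynomial $h$ of degree $m$. We write $I(\p,h)$ for its integral over $\p$ and $S(\p,h)$ for its sum over $\p\cap\Z^d$. Between the two lie the intermediate sums of Barvinok \cite{Bar},
\[
S^L(\p,h)=\sum_y\int_{\p\cap(y+L)}h(x)\,\mathrm dx,
\]
where $L$ is a rational subspace and $y$ runs over the image of $\Z^d$ in $\R^d/L$. A finite family $\CL$ of such subspaces defines, by inclusion--exclusion, a \emph{patched sum} $S^{\CL}$ (section~\ref{s:patch}).

Suppose that the normals are rational and that $b$ stays in the closure of a chamber, that is, of a region where $\p(b)$ is simple and keeps its shape. The main theorem of \cite[Theorem 5.3]{Three}, which extends \cite{Bar}, compares three quasi-polynomials in $b$. The first is $S(\p(b),h)$. The second is the patched sum along the faces of codimension at most $k$. The third is assembled cone by cone, each vertex using only its own faces. The theorem says that they have the same terms of degree at least $d+m-k$, so that they differ by $O(|b|^{d+m-k-1})$.

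We extend this theorem to irrational normals, and we determine how accurate every patched sum is when the normals are algebraic.

\subsection{Lattice points in irrational polytopes}

The subject begins with the right triangles of Hardy and Littlewood \cite{HL}. For dilates $t\p$ of a polygon with irrational algebraic slopes, Skriganov \cite{Sk93} showed that the area gives the number of lattice points up to $O(t^\eps)$; see \cite{AG} for the recent metric theory of polygons. In dimension $d$, Randol \cite{Ran} obtained the error $O(t^{d-2+\eps})$ for algebraic polytopes with no rational facet normal. Skriganov \cite{Sk98} obtained $O(t^\eps)$ under further arithmetic hypotheses.

Borda \cite{Bor} pointed out that the general algebraic case was open. He found a polynomial main term for the simplex $x_i\ge0$, $\sum a_ix_i\le t$, when the $a_i$ are algebraic and linearly independent over $\Q$. Skriganov \cite{Sk26} recently lowered Borda's error to $O(t^\eps)$. For other $a_i$ with irrational ratios, he gave a bound in terms of a multiplicative Diophantine exponent, with examples where it is sharp. We know of no earlier determination of the exponent for general algebraic normals, and of no result on patched sums beyond the rational case.

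\subsection{First contribution: Patching with algebraic normals}

Assume that the $\alpha_j$ have real algebraic coefficients, and fix an admissible chamber $\tau$. The vertices of $\p(b)$, $b\in\tau$, are indexed by a set $\CB_\tau$ of subsets $B\subseteq\{1,\dots,N\}$, each of which lists the $d$ facets through a vertex. For $c\in\R^B$ and a rational subspace $L$, put
\[
e_c(L)=\min\Bigl\{\,\sum_{j\in I}c_j: I\subseteq B,\ (\alpha_j|_L)_{j\in I}\text{ is a basis of }L^*\Bigr\}.
\]
The section by $L$ of the box $|\alpha_j(x)|\le t^{c_j}$, $j\in B$, has volume of order $t^{e_c(L)}$.

\begin{definition}
A rational subspace $L$ is \emph{critical} for $B$ if it is the only maximizer of $e_c$ for some $c\in(-\infty,1]^B$. Its \emph{order} $w_B(L)$ is the supremum of $e_c(L)$ over these $c$. It is critical for $\tau$ if it is critical for some $B\in\CB_\tau$, and $w(L)$ is then the largest of the numbers $w_B(L)$.
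\end{definition}

There are finitely many critical subspaces, and $0\le w(L)\le\dim L$. For rational normals they are the directions of the faces, and the order is the dimension (section~\ref{s:crit}). For $0\le k\le d-1$, put
\[
\CL_{k,B}=\{\,L\text{ critical for }B: w_B(L)>d-k-1\,\},\qquad \CL_k=\bigcup_{B\in\CB_\tau}\CL_{k,B}.
\]
These subspaces have codimension at most $k$.

For an irrational cone we cannot appeal to meromorphic continuation. We therefore state the cone-by-cone result for exponential weights $\e^{\xi(x)}$, with $\xi$ regular in the sense of section~\ref{s:chambers}. Let $S(\p(b))(\xi)$ be the sum of this weight over the lattice points of $\p(b)$. Let $A^k(b)(\xi)$ be the sum over the vertices of the patched generating functions of the tangent cones, where the vertex $B$ uses the family $\CL_{k,B}$.

\begin{theorem}\label{th:three}
Let the normals be algebraic, and let $\eps>0$. For $t\ge2$ and $b\in\overline\tau$ with $|b|\le t$,
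\begin{align}
S(\p(b),h)&=S^{\CL_k}(\p(b),h)+O(t^{d+m-k-1+\eps}),\label{eq:barv}\\
S(\p(b))(\xi/t)&=A^k(b)(\xi/t)+O(t^{d-k-1+\eps}).\label{eq:cbc}
\end{align}
The second estimate is uniform for $\xi$ in a compact set of regular forms.
\end{theorem}

Remark~\ref{rem:rational} explains how the rational theorem is recovered.

\subsection{Second contribution: The exact exponent}

For a finite nonempty family $\CL$ of nonzero rational subspaces, put
\[
\theta(\CL)=\max\{\,w(L): L\text{ is critical for $\tau$ and contains no member of }\CL\,\}.
\]

\begin{theorem}\label{th:exact}
Let the normals be algebraic. Then $\theta(\CL)$ is rational and, as $t\to\infty$,
\[
\sup_{b\in\overline\tau,\ |b|\le t}\bigl|S(\p(b),h)-S^{\CL}(\p(b),h)\bigr|=t^{m+\theta(\CL)+o(1)}.
\]
For $b$ in a dense $G_\delta$ subset of $\tau$, the error along the dilates $t\p(b)$ is not $O(t^s)$ for any $s<m+\theta(\CL)$.
\end{theorem}

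Thus $\CL_k$ is forced: a family satisfies \eqref{eq:barv} for all $\eps>0$ exactly when each member of $\CL_k$ contains one of its members.

When $\CL=\{\R^d\}$, the patched sum is the integral, and there is a closed formula. For a face $\f$, let $\f^\perp$ be the space of linear forms which are constant on $\f$. Put
\[
\kappa(\p)=\min\frac{\dim\f^\perp\cdot\dim W}{\dim(\f^\perp\cap W)},
\]
the minimum being over the faces $\f$ of $\p$ and the rational subspaces $W$ of the dual space such that $\f^\perp\cap W\ne\{0\}$.

\begin{theorem}\label{th:volume}
For every $d$-dimensional polytope $\p$ with algebraic facet normals, simple or not,
\[
S(t\p,h)=I(t\p,h)+O(t^{d+m-\kappa(\p)+\eps}).
\]
If $\p=\p(b)$ with $b\in\tau$, then $\theta(\{\R^d\})=d-\kappa(\p)$, so the exponent is exact in the sense of Theorem~\ref{th:exact}.
\end{theorem}

We have $\kappa\ge2$ unless a facet normal is rational, which gives Randol's theorem. Example~\ref{ex:half} is a parallelepiped in $\R^5$ with $d-\kappa=\frac12$. The cone-by-cone method also settles the right-angled simplex for all algebraic coefficients; the case $r=d$ below is Skriganov's \cite{Sk26}.

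\begin{corollary}\label{cor:simplex}
Let $a_1,\dots,a_d$ be positive algebraic numbers which span a $\Q$-vector space of dimension $r$. Then
\[
\#\Bigl\{\,n\in\Z_{\ge0}^d:\sum a_in_i\le t\,\Bigr\}=\Res_{z=0}\frac{\e^{tz}}{z\prod_i(1-\e^{-a_iz})}+O(t^{d-r+\eps}).
\]
No continuous main term has error $o(t^{d-r})$.
\end{corollary}

The implied constants in these results are ineffective. We do not claim that every individual polytope attains the exponent of its chamber.

\subsection{Third contribution: Arbitrary real normals}

It remains to ask whether \eqref{eq:barv} holds with no hypothesis on the normals. The answer is negative for a fixed family, and positive if the family may depend on $t$.

\begin{theorem}\label{th:real}
\begin{enumerate}[\rm(i)]
\item For $d\ge2$ there are real normals such that $S(\p(b),1)-S^{\CL}(\p(b),1)$ is not $O(|b|^{d-1-\eps})$, for any $\eps>0$ and any finite family $\CL$ of nonzero rational subspaces.
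\item Let the normals be arbitrary, let $0\le k\le d-1$ and $2\le Q\le t$. There is a family $\CL$ of at most $C(\log t/\log Q)^d$ rational subspaces of codimension $k$, independent of $b$ and $h$, such that
\[
\bigl|S(\p(b),h)-S^{\CL}(\p(b),h)\bigr|\le C\,Q^{k+1}t^{d+m-k-1}(\log t)^d
\]
whenever $\p(b)\subseteq\{|x|\le t\}$. The constant $C$ depends only on $d$, $N$ and $h$.
\end{enumerate}
\end{theorem}

With $Q=2$, only logarithms are lost. With $Q=t^{\eps/(k+2)}$, we obtain \eqref{eq:barv} with $O(\eps^{-d})$ subspaces. The power of $t$ is optimal (Remark~\ref{rem:sharp}).

\subsection{Techniques of this paper}

As in \cite{Bar,SLII}, patching removes from the Poisson formula the frequencies in $\bigcup L^\perp$. We cut a tangent cone into smooth pieces, each living on a box with dyadic sides. Dyadic decompositions of this kind, on the Fourier side, are central in Skriganov's work \cite{Sk94,Sk98}. If the short lattice vectors of a box span a subspace containing a member of the family, the error on that piece is negligible. Otherwise it is bounded by the number of lattice points in the box.

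For algebraic normals, both quantities are governed by the parametric form of Schmidt's subspace theorem \cite{Sch,FW,EF,BdS}. The finiteness of the set of subspaces which occur in that theorem is known \cite{EF,BdS}. Our lower bound uses a difference operator which annihilates the intermediate sums and isolates one box. For real normals, we perturb the normals without changing the order they induce on a finite grid, an idea of Frank and Tardos \cite{FT}.

\section{Intermediate sums for real normals}

\subsection{Notations}

Put $V=\R^d$ and $\Lambda=\Z^d$, with dual lattice $\Lambda^*$. The normals are nonzero and generate $V^*$ as a cone. We write $[E]$ for the indicator function of a set $E$, and $C$ for constants which may change from line to line.

For a convex body $K=-K$, let $\nu(K)=\#(K\cap\Lambda)$, and let $\lambda_i(K)$ be its successive minima. With constants depending only on $d$,
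\begin{equation}\label{eq:count}
\nu(K)\asymp\prod_{i=1}^d\max\bigl(1,\lambda_i(K)^{-1}\bigr).
\end{equation}
The upper bound is in \cite{Henk}. The lower bound comes from small integer combinations of vectors attaining the minima.

For a function $f$, put $S^L(f)=\sum_y\int_{y+L}f$, where the measure on $L$ gives $L\cap\Lambda$ covolume $1$, and put $S=S^{\{0\}}$. Thus $S^L(\p,h)=S^L([\p]h)$. If $v_1,\dots,v_r\in\Lambda$ form a basis of the vector space $L$, then
\begin{equation}\label{eq:average}
S^L(f)=\sum_{n\in\Lambda}\int_{[0,1]^r}f\Bigl(n+\sum y_iv_i\Bigr)\,\mathrm dy.
\end{equation}

\subsection{Patched sums}\label{s:patch}

A \emph{family} is a finite nonempty set $\CL$ of nonzero rational subspaces. Let $\overline\CL$ be its closure under sum. The patching function $\rho$, the patched sum and its remainder are defined by
\[
\Bigl[\bigcup_{L\in\CL}L^\perp\Bigr]=\sum_{L\in\overline\CL}\rho(L)[L^\perp],\qquad
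S^{\CL}=\sum_{L\in\overline\CL}\rho(L)S^L,\qquad R^{\CL}=S-S^{\CL}.
\]
For $f$ smooth with compact support, Poisson's formula gives $S^L(f)=\sum_{\gamma\in\Lambda^*\cap L^\perp}\hat f(\gamma)$. Hence
\begin{equation}\label{eq:poisson}
R^{\CL}(f)=\sum_{\gamma\in\Lambda^*\setminus\bigcup L^\perp}\hat f(\gamma).
\end{equation}
If $\CL$ has $n$ members, then $\overline\CL$ has at most $n^d$. Evaluation at a generic point of $L^\perp$ gives $\sum_{L'\subseteq L}\rho(L')=1$. Induction on the dimension then yields
\begin{equation}\label{eq:rho}
\sum_L|\rho(L)|\le(n^d+1)^{d+1}.
\end{equation}

\subsection{Chambers and polarized cones}\label{s:chambers}

The description of chambers in \cite[section 2.3]{Three} does not use rationality. An admissible chamber $\tau$ is an open convex cone. It is invariant under the translations $b\mapsto b+\alpha(v)$, where $\alpha(v)=(\alpha_j(v))_j$, which translate $\p(b)$ by $v$. For $b\in\tau$, the polytope is simple, and its vertices $s_B(b)$, $B\in\CB_\tau$, are linear in $b$. The inequalities which are tight at $s_B(b)$ are exactly those indexed by $B$. If $\p(b)$ is not empty, then $b$ lies in the closure of an admissible chamber.

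The cone $\fc_B=\{\alpha_j\le0,\ j\in B\}$ has edges $v_j$ with $\alpha_i(v_j)=-\delta_{ij}$. A complex linear form $\xi$ is \emph{regular} if $\re\xi(v_j)\ne0$ for all the edges of all these cones. Given such a $\xi$, put $B^+=\{j\in B:\re\xi(v_j)>0\}$ and
\[
\fu_B(b)=\{\,x:\alpha_j(x)>b_j\text{ for }j\in B^+,\ \alpha_j(x)\le b_j\text{ for }j\in B\setminus B^+\}.
\]

\begin{lemma}\label{lem:LV}
For $b\in\overline\tau$, we have $[\p(b)]=\sum_{B\in\CB_\tau}(-1)^{|B^+|}[\fu_B(b)]$.
\end{lemma}

\begin{proof}
For $b\in\tau$, this is the decomposition of Lawrence and Varchenko \cite{Law,Var}. Choose $b'\in\tau$ with $0$ in the interior of $\p(b')$, so that all $b'_j>0$. For $b\in\overline\tau$, apply the identity to $b+sb'\in\tau$ and let $s$ decrease to $0$. Every term converges pointwise.
\end{proof}

The function $\e^{\xi}$ decays exponentially on $\fu_B(b)$, so we may define
\begin{gather*}
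S^L(s_B(b)+\fc_B)(\xi)=(-1)^{|B^+|}S^L\bigl([\fu_B(b)]\e^\xi\bigr),\\
A^k(b)(\xi)=\sum_{B\in\CB_\tau}S^{\CL_{k,B}}(s_B(b)+\fc_B)(\xi).
\end{gather*}
For rational normals these are the meromorphic functions of \cite{Three}, because reversing an edge changes the signed cone only by polyhedra containing lines.

\section{Patched sums on an orthant}

In this section the normals are arbitrary. An \emph{orthant of type $B$} is an intersection of $d$ half-spaces, open or closed, bounded by one level set of each $\alpha_j$, $j\in B$.

\subsection{Functions adapted to a convex body}

A smooth function $f$ is \emph{adapted} to a convex body $K=-K$ if it is supported in a translate of $2K$, and $|\partial_v^nf|\le C_n$ for all $v\in K$ and $n\ge0$. A \emph{test function at scale $t$} is adapted to the ball $\{|x|\le t\}$ and supported in it. Our estimates depend on such functions only through the constants $C_n$.

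\begin{lemma}\label{lem:bump}
Let $f$ be adapted to $K$. The following hold with constants independent of $K$ and $\CL$.
\begin{enumerate}[\rm(i)]
\item $|R^{\CL}(f)|\le C\nu(K)$.
\item Let $0<\lambda\le1$. If the span of $\Lambda\cap\lambda K$ contains a member of $\CL$, then $|R^{\CL}(f)|\le C'_n\lambda^n\nu(K)$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\|\gamma\|=\max_K|\gamma|$. Integration by parts gives $|\hat f(\gamma)|\le C''_n\vol(K)(1+\|\gamma\|)^{-n}$.

For $T\ge1$, let $K'=K/(8T)$ and $\phi=[K']*[K']/\vol(K')$. Then $0\le\phi\le[K]$ and $\hat\phi\ge0$. If $\|\gamma\|\le T$, then $\cos2\pi\gamma(x)\ge1/\sqrt2$ on $K'$, so $\hat\phi(\gamma)\ge\vol(K')/2$. Poisson's formula applies to $\phi$, which is continuous with $\hat\phi\ge0$, and gives
\[
\vol(K)\,\#\{\gamma\in\Lambda^*:\|\gamma\|\le T\}\le2(8T)^d\nu(K).
\]
Summing over dyadic shells, we get
\[
\sum_{\gamma}|\hat f(\gamma)|\le C\nu(K),\qquad \sum_{\|\gamma\|\ge T}|\hat f(\gamma)|\le C'_nT^{-n}\nu(K).
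\]
The first bound and \eqref{eq:poisson} prove (i). In case (ii), each $\gamma$ in \eqref{eq:poisson} takes a nonzero integer value at some point of $\Lambda\cap\lambda K$. Hence $\|\gamma\|\ge1/\lambda$, and the second bound applies.
\end{proof}

\subsection{Smoothing and dyadic decomposition}

Let $t\ge2$, $q=\lceil t^{d+1}\rceil$ and $X=\{x\in q^{-1}\Lambda:|x|\le t\}$. A linear form $\beta$ of norm $1$ is a \emph{substitute} for a nonzero form $\alpha$, with exponent $D>0$, if
\[
x,y\in X,\ \alpha(x)<\alpha(y)\quad\Longrightarrow\quad\beta(y)-\beta(x)\ge t^{-D}.
\]

\begin{lemma}\label{lem:subst}
If $\alpha$ is algebraic, then $\alpha/|\alpha|$ is a substitute for all $t$, with $D$ depending only on $\alpha$. For each $t$, every nonzero real $\alpha$ has a substitute with $D$ depending only on $d$.
\end{lemma}

\begin{proof}
The first statement is Liouville's inequality. For the second, let $Z$ be the set of $z\in\Lambda$ with $|z|\le2qt$ and $\alpha(z)>0$. The polyhedron $\{\beta:\beta(z)\ge1\text{ for all }z\in Z\}$ contains a multiple of $\alpha$. A minimal face of it is an affine space defined by independent equations $\beta(z)=1$. By Cramer's rule, this face has a point of norm at most $C(qt)^d$. Normalize that point.
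\end{proof}

Fix substitutes $\beta_j$ for the $\alpha_j$, $j\in B$, with a common exponent $D$, and put $J=\lceil(D+1)\log_2t\rceil$. For $\ell\in(0,t]^B$, let
\[
K_\ell=\{\,x:|x|\le t,\ |\beta_j(x)|\le\ell_j\text{ for }j\in B\,\}.
\]
Call $\ell$ \emph{dyadic} if each $\ell_j$ is of the form $2^{-i}t$ with $0\le i\le J$. There are $O((\log t)^d)$ dyadic vectors.

\begin{proposition}\label{prop:dyadic}
Let $\fu$ be an orthant of type $B$, and $g$ a test function at scale $t$. There are functions $f_\ell$ adapted to $K_\ell$, for $\ell$ dyadic, such that
\[
\Bigl|S^L([\fu]g)-\sum_\ell S^L(f_\ell)\Bigr|\le C/t
\]
for every $L$ spanned by lattice vectors of length at most $t$, including $L=\{0\}$. The constants depend only on $d$ and on the constants of $g$.
\end{proposition}

\begin{proof}
Choose a smooth nondecreasing $\sigma$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\eta=2^{-J}t\le t^{-D}$. Let $H_j$ be the half-spaces which define $\fu$. The values of $\beta_j$ on $X\cap H_j$ and on $X\setminus H_j$ are separated by a gap of length at least $\eta$. So there is an affine function $u_j=\pm\beta_j+s_j$ such that $\sigma(u_j/\eta)=[H_j]$ on $X$. The function
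\[
F=[\fu]g-g\prod_{j\in B}\sigma(u_j/\eta)
\]
therefore vanishes on $q^{-1}\Lambda$.

On every line, $F$ has total variation $O(1)$, because $g$ does and the other factors are monotone and bounded. Compute $S^L(F)$ by \eqref{eq:average}, with $|v_i|\le t$. Only $O(t^d)$ values of $n$ contribute. For each of them, replace the integrals one at a time by Riemann sums of step $1/q$. This costs $O(1/q)$, and the resulting sum is zero. Hence $S^L(F)=O(1/t)$.

Finally, $\psi(s)=\sigma(s)-\sigma(s/2)$ is supported in $[0,2]$, and
\[
\sigma(u_j/\eta)=\sigma(u_j/t)+\sum_{i=1}^J\psi\bigl(u_j/(2^{-i}t)\bigr).
\]
Expand $g\prod_j\sigma(u_j/\eta)$ accordingly into terms $f_\ell$. Two points in the support of $f_\ell$ differ by an element of $2K_\ell$. Each factor of $f_\ell$ has bounded derivatives along vectors of $K_\ell$. Thus $f_\ell$ is adapted to $K_\ell$.
\end{proof}

\section{Critical subspaces}\label{s:crit}

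In this section the normals are algebraic and $B$ is fixed. Put
\[
\Pi_c(t)=\{\,x:|\alpha_j(x)|\le t^{c_j}\text{ for }j\in B\,\},\qquad e^*(c)=\max_Le_c(L).
\]

\subsection{The parametric subspace theorem}

We use the following form of the theorem of Schmidt and Faltings--W\"ustholz. It is \cite[Theorem 3 and section 1.3]{BdS} in the case of a single matrix; the expansion rate used there is $-e_c$.

\begin{theorem}\label{th:subspace}
Let $c\in\R^B$. Consider the least concave function on $[0,d]$ whose graph lies above the points $(\dim L,e_c(L))$, $L$ rational. Each vertex of the graph comes from exactly one rational subspace, and these subspaces form a flag $\{0\}=V_0\subset\dots\subset V_r=V$. Let $\mu_1>\dots>\mu_r$ be the slopes. Then, as $t\to\infty$,
\[
\lambda_n(\Pi_c(t))=t^{-\mu_i+o(1)}\qquad\text{for }\dim V_{i-1}<n\le\dim V_i.
\]
For each $\delta>0$ and all large $t$, the lattice points of $t^{-\mu_i-\delta}\Pi_c(t)$ lie in $V_{i-1}$.
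\end{theorem}

Put $L_c=V_i$, where $i$ is the number of positive slopes. This is the only maximizer of $e_c$ of least dimension.

\begin{lemma}\label{lem:box}
\begin{enumerate}[\rm(i)]
\item $\nu(\Pi_c(t))=t^{e^*(c)+o(1)}$.
\item For small $\delta>0$ and large $t$, the lattice points of $t^{-\delta}\Pi_c(t)$ span $L_c$.
\item If $L_c$ is the only maximizer, then for small $\delta>0$ and large $t$, the lattice points of $t^{\delta}\Pi_c(t)$ lie in $L_c$.
\item If all $c_j\le1$, then $L_c$ is critical and $w_B(L_c)\ge e^*(c)$.
\item The critical subspaces are finite in number and include $\{0\}$ and $V$. Their orders are rational, and $0\le w_B(L)\le\dim L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $e^*(c)$ is the sum of the positive slopes, counted with multiplicity, so (i) follows from \eqref{eq:count}. For (ii), use $\mu_i>0\ge\mu_{i+1}$. Under the hypothesis of (iii), we have $\mu_{i+1}<0$ or $L_c=V$.

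The function $e_c$ takes finitely many values. Lowering every $c_j$ by $\delta$ subtracts $\delta\dim L$ from $e_c(L)$. For small $\delta$, this makes $L_c$ the only maximizer, which proves (iv).

The function $c\mapsto e_c(L)$ depends only on the collection of sets $I$ which give bases of $L^*$. A unique maximizer cannot share this collection with another subspace, whence finiteness. The set of $c$ for which $L$ is the only maximizer is a finite union of pieces, each defined by rational linear inequalities, on which $e_c(L)$ is a rational linear form. So $w_B(L)$ is rational. Finally, $0=e_c(\{0\})\le e_c(L)\le\dim L$ for these $c$. The choices $c_j\equiv-1$ and $c_j\equiv1$ give $\{0\}$ and $V$, the latter with order $d$.
\end{proof}

\begin{example}\label{ex:rational}
Suppose that the normals are rational. We always have $e_c(L)\le\sum_j\max(c_j,0)$, and equality holds for the rational subspace $\bigcap_{c_j\le0}\ker\alpha_j$. So every critical subspace is the direction of a face of $\fc_B$. Taking $c_j=\pm1$ shows that every such direction is critical, of order equal to its dimension.
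\end{example}

\subsection{The approximation theorem for cones}

Let $\theta_B(\CL)$ be the largest order $w_B(L)$ of a subspace, critical for $B$, which contains no member of $\CL$. Thus $\theta(\CL)=\max_{B\in\CB_\tau}\theta_B(\CL)\ge0$.

\begin{theorem}\label{th:orthant}
Fix a family $\CL$ and $\eps>0$. Uniformly in the orthant $\fu$ of type $B$ and in the test function $g$ at scale $t$,
\[
R^{\CL}([\fu]g)=O(t^{\theta_B(\CL)+\eps}).
\]
\end{theorem}

\begin{proof}
We may assume that $t$ is large. Apply Proposition~\ref{prop:dyadic} with $\beta_j=\alpha_j/|\alpha_j|$. There are $O((\log t)^d)$ pieces and $\eps$ is arbitrary, so it suffices to prove the bound for a single $f_\ell$.

Write $\ell_j=t^{c'_j}$, so that $c'\in[-D-1,1]^B$. The body $K_\ell$ lies between two constant multiples of $\Pi_{c'}(t)$. By compactness, it suffices to treat $c'$ in some neighborhood of a given point $c$ of this cube. Choose $\delta<\eps/d$ so small that Lemma~\ref{lem:box}(ii) holds for $2\delta$. For $c'$ near $c$ and $t$ large,
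\[
t^{-\delta}\Pi_c(t)\subseteq K_\ell\subseteq t^\delta\Pi_c(t).
\]

Suppose that $L_c$ contains no member of $\CL$. Then $e^*(c)\le\theta_B(\CL)$ by Lemma~\ref{lem:box}(iv), and $\nu(K_\ell)\le t^{e^*(c)+d\delta+o(1)}$ by \eqref{eq:count}. Lemma~\ref{lem:bump}(i) gives the bound.

Suppose instead that $L_c$ contains a member of $\CL$. It is spanned by lattice points of $t^{-\delta}K_\ell$. Lemma~\ref{lem:bump}(ii) gives $R^{\CL}(f_\ell)=O(t^{d-n\delta})$ for every $n$, which is enough.
\end{proof}

\begin{corollary}\label{cor:cone}
Uniformly for $|b|\le t$ and for $\xi$ in a compact set of regular forms,
\[
R^{\CL}(s_B(b)+\fc_B)(\xi/t)=O(t^{\theta_B(\CL)+\eps}).
\]
\end{corollary}

\begin{proof}
Choose a smooth compactly supported $\chi$ with $\sum_{z\in\Lambda}\chi(x-z)=1$. After a lattice translation, $\chi(x/t-z)\e^{\xi(x)/t}$ is $\e^{\xi(z)}$ times a test function at scale $Ct$. Its support meets $\fu_B(b)$ only if $\re\xi(z)\le C-|z|/C$. Apply Theorem~\ref{th:orthant} and sum over $z$.
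\end{proof}

\section{Three counting functions}

\subsection{Case of a parametric polytope}

\begin{proof}[Proof of Theorem~\ref{th:three} and of the upper bound in Theorem~\ref{th:exact}]
If $|b|\le t$, then $\p(b)$ lies in a ball of radius $Ct$ about the origin. On this ball, $t^{-m}h$ agrees with a test function $g$ at scale $2Ct$. Multiply the identity of Lemma~\ref{lem:LV} by $g$ and apply Theorem~\ref{th:orthant}. We obtain
\[
R^{\CL}(\p(b),h)=O(t^{m+\theta(\CL)+\eps}).
\]
By definition, $\theta(\CL_k)$ and $\theta_B(\CL_{k,B})$ are at most $d-k-1$. This proves \eqref{eq:barv}. Lemma~\ref{lem:LV} and Corollary~\ref{cor:cone} prove \eqref{eq:cbc}.
\end{proof}

\begin{remark}\label{rem:rational}
For rational normals, Example~\ref{ex:rational} shows that $\CL_k$ and $\CL_{k,B}$ generate the families used in \cite{Three}. For either family and fixed $b$, the left side in Corollary~\ref{cor:cone} is a Laurent series in $1/t$. The bound $O(t^{d-k-1+\eps})$ forces its homogeneous components of degree at most $k-d$ in $\xi$ to vanish. This is the statement about cones \cite[Theorem 3.5]{Three} from which \cite[Theorem 5.3]{Three} is read off.
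\end{remark}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:exact}]
Put $\theta=\theta(\CL)$. Choose $B\in\CB_\tau$ and a subspace $M$, critical for $B$ and of order $\theta$, which contains no member of $\CL$. Choose $c$, with all $c_j<1$, such that $M$ is the only maximizer of $e_c$ and $e_c(M)>\theta-\eps$. Let $b^0\in\tau$ be such that the top degree part of $h$ does not vanish at $s_B(b^0)$. Such points are dense in $\tau$.

We first produce a box. Let $n$ be a lattice point nearest to $ts_B(b^0)$, and put $b^t=tb^0+\alpha(n-ts_B(b^0))$, so that $s_B(b^t)=n$. For $\sigma\in\{\pm1\}^B$, obtain $b^\sigma$ from $b^t$ by adding $\sigma_jt^{c_j}$ to the coordinates $j\in B$. Let
\[
\Pi=\{\,x:-t^{c_j}<\alpha_j(x)\le t^{c_j}\text{ for }j\in B\,\}.
\]
The diameter of $\Pi$ is $o(t)$, while the inequalities $j\notin B$ have slack of order $t$ at $n$. So, for large $t$,
\[
\sum_\sigma\Bigl(\prod_j\sigma_j\Bigr)[\p(b^\sigma)]=[n+\Pi].
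\]
For bounded $v$, the quantity $G(v)=R^{\CL}(n+\Pi+v,h)$ is therefore a signed sum of $2^d$ values $R^{\CL}(\p(b),h)$, with $b=tb^0+o(t)$.

Next we eliminate the intermediate sums. For each $L\in\overline\CL$, pick $u_L\in L\cap\Lambda$ outside $M$. Pick distinct primes $p_L>m+1$, so large that $v_L=u_L/p_L$ has order $p_L$ in $V/(\Lambda+M)$. Let $T_v$ denote translation by $v$, and put
\[
\Delta=\prod_{L\in\overline\CL}(1-T_{v_L})^{m+1}.
\]
On each coset of $L$, the function $v\mapsto S^L(n+\Pi+v,h)$ is a polynomial of degree at most $m$. Hence $\Delta$ annihilates it.

It follows that $\Delta G(0)$ is a fixed linear combination of the sums $S(n+\Pi+v,h)$, with $v=\sum i_Lv_L$ and $0\le i_L\le m+1$. If some $i_L\neq0$, then $v\notin\Lambda+M$. In that case $n+\Pi+v$ has no lattice point. Indeed, for such a point $x$ and $P=\prod p_L$, the vector $P(x-n-v)$ would lie in $\Lambda\cap P\,\Pi_c(t)$. By Lemma~\ref{lem:box}(iii) it would lie in $M$, which is impossible. Thus
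\[
\Delta G(0)=S(n+\Pi,h).
\]
On $n+\Pi$, the weight has constant sign and size of order $t^m$. By Lemma~\ref{lem:box}(i) and \eqref{eq:count}, this box has $t^{e_c(M)+o(1)}$ lattice points. So for every large $t$, some $b=tb^0+o(t)$ satisfies
\[
|R^{\CL}(\p(b),h)|>t^{m+\theta-2\eps}.
\]
Taking $|b^0|<1$ proves the first assertion.

By dominated convergence, $R^{\CL}(\p(b'),h)\to R^{\CL}(\p(b),h)$ when $b'\to b$ with all $b'_j\ge b_j$. The last inequality therefore persists on an open set having $b$ in its closure. Hence, for each integer $i\ge1$, the set of $b\in\tau$ such that $|R^{\CL}(t\p(b),h)|>t^{m+\theta-1/i}$ for some $t>i$ has dense interior. Baire's theorem gives the second assertion.
\end{proof}

The proof did not use the values of $\rho$. No other linear combination of the $S^L$, $L\in\overline\CL$, has a smaller exponent.

\subsection{Case of a dilated polytope. Examples}

\begin{proof}[Proof of Theorem~\ref{th:volume}]
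First let $\p=\p(b)$ with $b\in\tau$, and put $\kappa=\kappa(\p)$. We must show that the largest order of a critical subspace other than $V$ is $d-\kappa$.

Fix $B\in\CB_\tau$ and $c$ with all $c_j\le1$. Put $y_j=1-c_j$ and $Y=\sum y_j$. For $s\ge0$, let $E_s$ be the span of the $\alpha_j$ with $y_j>s$. It is of the form $\f^\perp$, and $\int_0^\infty\dim E_s\,\mathrm ds=Y$. Let $L\ne V$ be rational, $W=L^\perp$ and $p=\dim W$. The restriction of $E_s$ to $L$ has dimension $\dim E_s-\dim(E_s\cap W)$. The greedy algorithm for a basis of least weight therefore gives
\begin{equation}\label{eq:greedy}
e_c(L)=d-p-Y+U,\qquad U=\int_0^\infty\dim(E_s\cap W)\,\mathrm ds\le\frac{pY}{\kappa}.
\end{equation}
Also $e_c(V)=d-Y$. If $L$ is a maximizer, then $U\ge p$, and so $Y\ge\kappa$. For $p\le\kappa$ this gives
\[
e_c(L)\le d-p-Y(1-p/\kappa)\le d-\kappa.
\]
For $p>\kappa$ we have $e_c(L)\le d-p<d-\kappa$ directly.

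Conversely, let $(\f,W)$ attain the minimum $\kappa$, and let $B$ index a vertex of $\f$. Take $y_j=p/\dim(\f^\perp\cap W)$ for the facets containing $\f$, and $y_j=0$ for the other $j\in B$. Then $Y=\kappa$ and $U=p$, so $e_c(L)=e_c(V)=d-\kappa$. Hence $L_c\ne V$, and $w_B(L_c)\ge d-\kappa$ by Lemma~\ref{lem:box}(iv). This proves $\theta(\{V\})=d-\kappa$.

Now let $\p$ be arbitrary, and again put $\kappa=\kappa(\p)$. For each proper face $\f$, in order of increasing codimension, choose an algebraic form $\beta_\f$ in the relative interior of the normal cone of $\f$. Let $\mathbb K$ be the number field generated by the coefficients of the normals and of the earlier choices. We require that $\beta_\f$ lie in no proper subspace of $\f^\perp$ defined over $\mathbb K$. It suffices to give it coordinates which are linearly independent over $\mathbb K$, in a basis of $\f^\perp$ defined over $\mathbb K$.

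Truncate the faces of $\p$ by these forms, in order of increasing dimension, with small and rapidly decreasing depths. We get simple polytopes $\p'$ whose normal fan is the barycentric subdivision with rays $\beta_\f$. They belong to one chamber for the normals $\beta_\f$, and $\p$ lies in its closure. By the first part and Theorem~\ref{th:exact}, it suffices to prove $\kappa(\p')\ge\kappa$.

The normal spaces of the faces of $\p'$ are the spans $E$ of forms $\beta_\f$ along chains of faces. We must show, for rational $W$ of dimension $p$, that
\[
\dim(E\cap W)\le(p/\kappa)\dim E.
\]
This is clear if $p\ge\kappa$. For $p<\kappa$, use induction on the length of the chain. Write $E=E'+\R\beta_\f$, where $\f$ is the smallest face of the chain. If $\beta_\f\notin E'+W$, then $E\cap W=E'\cap W$, and we are done. Otherwise the choice of $\beta_\f$ gives $E+W=\f^\perp+W$, whence
\[
\dim E-\dim(E\cap W)=\dim\f^\perp-\dim(\f^\perp\cap W)\ge(1-p/\kappa)\dim\f^\perp.
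\]
As $\dim\f^\perp\ge\dim E$, the claim follows.
\end{proof}

\begin{example}[A fractional exponent]\label{ex:half}
Let $d=5$ and $M=\{x_1=x_2=x_3=0\}$. Consider the parallelepipeds with normals $\pm\alpha_j$, where
\[
\alpha_j=\sum_{i=1}^3z_{ji}x_i+y_j(y_4x_4+y_5x_5)\quad(j\le3),\qquad
\alpha_j=\sum_{i=1}^5z_{ji}x_i\quad(j=4,5).
\]
Give the $24$ parameters the values $2^{4^{i-24}}$, $0\le i<24$. The monomials of degree at most $3$ in each parameter are then linearly independent over $\Q$. So a minor of the $\alpha_j$, restricted to a rational subspace, vanishes only if it vanishes identically in the parameters.

As the parameters vary, we get all systems in which $\alpha_1,\alpha_2,\alpha_3$ have proportional restrictions to $M$. This set is stable under the stabilizer of $M$ in $\mathrm{GL}_5(\Q)$. Hence $e_c$ is invariant under that group, and so is each critical subspace. The only candidates are $\{0\}$, $M$ and $V$.

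Let $M$ be the only maximizer, with, say, $c_1\le c_2\le c_3$. From $c_1+c_4\ge e_c(M)>e_c(V)$ we get $2c_1+c_5<0$. Thus $e_c(M)\le c_1+c_5<\frac12$. Conversely, for $c=(-s,-s,-s,1,1)$ with $\frac12<s<1$, we have $e_c(M)=1-s$, which exceeds both $e_c(V)=2-3s$ and $0$. Hence $w(M)=\frac12$.

The volume therefore gives the number of lattice points with maximal error $t^{1/2+o(1)}$, while $S^M$ gives it with error $O(t^\eps)$. The plane $M$ is parallel to no facet.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
Let $\p_t$ be the simplex, $a(x)=\sum a_ix_i$, and $\mathbf e_j$ the standard basis of $V$. At the vertex on the $j$th axis, the normals are $a$ and the $-x_i$, $i\ne j$. We claim that a critical subspace $L$ for this vertex contains $\mathbf e_j$ or lies in $\ker a$.

Let $L$ be the only maximizer of $e_c$. If $i\ne j$ and $x_i|_L\ne0$, then $e_c(L)\le e_c(L\cap\ker x_i)+c_i$, so $c_i>0$. Suppose that $\mathbf e_j\notin L$ and $a|_L\ne0$, and put $L'=L+\R\mathbf e_j$. A basis of least weight for $(L')^*$ contains $a$. By dropping from it a suitable form $-x_i$, we obtain a basis of $L^*$. This form does not vanish on $L$, so $e_c(L)\le e_c(L')-c_i<e_c(L')$, a contradiction.

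Rational subspaces of $\ker a$ have dimension at most $d-r$. So $\theta_B(\{\R\mathbf e_j\})\le d-r$ at this vertex. Summing geometric series, we find that the generating function $S^{\R\mathbf e_j}$ of the tangent cone is
\[
\frac{\e^{t\xi_j/a_j}}{\xi_j}\prod_{i\ne j}\frac1{1-\e^{\xi_i-a_i\xi_j/a_j}}
=\Res_{z=\xi_j/a_j}\Phi_\xi,\qquad
\Phi_\xi(z)=\frac{\e^{tz}}{z\prod_i(1-\e^{\xi_i-a_iz})}.
\]
At the origin we keep the exact generating function $\prod_i(1-\e^{\xi_i})^{-1}=\Res_{z=0}\Phi_\xi$.

Fix a real regular $\xi^0$ and a large constant $T$. For large $t$ and $|\zeta|\le1$, put
\[
F_t(\zeta)=S(\p_t)(\zeta\xi^0/t)-\frac1{2\pi i}\oint_{|z|=T/t}\Phi_{\zeta\xi^0/t}(z)\,\mathrm dz.
\]
This function is holomorphic and $O(t^d)$, and $F_t(0)$ is the error to be estimated. Fix $\eta>0$. On the arcs $|\zeta|=1$, $|\re\zeta|\ge\eta$, Lemma~\ref{lem:LV} and Corollary~\ref{cor:cone} give $F_t=O(t^{d-r+\eps})$. The remaining arcs have relative length at most $\eta$. Since $\log|F_t|$ is subharmonic, $F_t(0)=O(t^{d-r+\eps+d\eta})$. As $\eta$ is arbitrary, the estimate follows.

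Finally, $a$ takes only $O(t^r)$ values on $\p_t\cap\Lambda$, a set with about $t^d$ points. So the counting function has a jump of size at least $t^{d-r}/C$ in $[0,t]$, which excludes a continuous main term with error $o(t^{d-r})$.
\end{proof}

\subsection{Case of arbitrary real normals}

\begin{proof}[Proof of Theorem~\ref{th:real}]
(i) Choose $\alpha_1$ with coordinates linearly independent over $\Q$, and such that for every integer $n$ there are an integer $q\ge2$ and $\gamma\in\Lambda^*$ with $|\alpha_1-\gamma/q|\le q^{-2n}$. These forms make up a dense $G_\delta$ set. Choose the other normals and $b^0$ so that $\alpha_1$ defines a facet of the full-dimensional polytope $\p(b^0)$.

Put $t=q^n$ and start from $b=tb^0$. Increase $b_1$ by a small fixed multiple of $t$. The number of lattice points increases by at least $t^d/C$. On these points, $\alpha_1$ is within $O(1/t)$ of $q^{-1}\Z$. So the increase takes place on $O(qt)$ intervals of values of $b_1$, each of length $O(1/t)$. On one of them it is at least $t^{d-1-1/n}/C$.

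If $L$ is rational and nonzero, then $\alpha_1|_L\ne0$. Hence $S^L(\p(b),1)$ is Lipschitz in $b_1$ with constant $O(t^{d-1})$, and changes by $O(t^{d-2})$ on that interval. For large $n$, the remainder is therefore at least $t^{d-1-1/n}/C$ at one end of the interval. Let $n\to\infty$.

(ii) We work at scale $T=2t$, with the substitutes given by the second part of Lemma~\ref{lem:subst}. For each $B$ which indexes a basis of $V^*$, consider the vectors $\ell'$ with
\[
\ell'_j=TQ^{-i_j},\qquad 0\le i_j\le\lceil J/\log_2Q\rceil.
\]
Put $\lambda=\lambda_{d-k}(K_{\ell'})$. If $\lambda\le1$, include in $\CL$ the span of $d-k$ independent lattice points of $\lambda K_{\ell'}$. This happens at least when all $i_j=0$. The family has the stated size, and all members of $\overline\CL$ are spanned by lattice vectors of length at most $T$.

Let $\ell$ be dyadic, and choose $\ell'$ with $\ell'_j\le\ell_j\le Q\ell'_j$. Then $K_{\ell'}\subseteq K_\ell\subseteq QK_{\ell'}$. All minima of $K_\ell$ are at least $1/T$, and the last $k+1$ are at least $\lambda/Q$. By \eqref{eq:count},
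\[
\nu(K_\ell)\le CT^{d-k-1}\max(1,Q/\lambda)^{k+1}.
\]
Use Lemma~\ref{lem:bump}(i) if $\lambda>1$, and Lemma~\ref{lem:bump}(ii) with $n=k+1$ if $\lambda\le1$. In both cases, a function $f$ adapted to $K_\ell$ satisfies
\[
|R^{\CL}(f)|\le CQ^{k+1}T^{d-k-1}.
\]

If $\p(b)$ is not empty, decompose it by Lemma~\ref{lem:LV}. On $\{|x|\le t\}$, the function $t^{-m}h$ agrees with a test function at scale $T$. Apply Proposition~\ref{prop:dyadic} to each orthant, and sum over the $O((\log t)^d)$ pieces. By \eqref{eq:rho}, the smoothing errors add up to $O((\log t)^C/t)=O(1)$. Multiplying by $t^m$ completes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\CL$ consist of $n$ subspaces of codimension at most $k$. Each $L^\perp$ contains at most $(n+1)^k$ points of $\{0\}^{d-k-1}\times\{1,\dots,n+1\}^{k+1}$, so some point $\gamma$ of this set lies in none of them. Take $\p=[0,t]^{d-k-1}\times[0,\frac1{2n+2}]^{k+1}$. The Fourier coefficient at $\gamma$ of the periodic function $x\mapsto R^{\CL}(\p+x,1)$ has modulus
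\[
\bigl|\widehat{[\p]}(\gamma)\bigr|\ge t^{d-k-1}\bigl(\pi(n+1)\bigr)^{-k-1}.
\]
So the exponent $d-k-1$ in Theorem~\ref{th:real}(ii) cannot be lowered by any family of $t^{o(1)}$ subspaces.

Nor can $\eps$ be omitted from \eqref{eq:barv}. For parallelograms with irrational algebraic slopes, we have $\kappa=2$ and $\CL_1=\{V\}$. The error is then unbounded, by Roth's theorem on irregularities of distribution \cite{Roth}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} G.~Aggarwal and A.~Gorodnik, \emph{Lattice points in polygons: discrepancy spectrum and Hausdorff dimension}, arXiv:2612.14661, 2026.

\bibitem{SLII} V.~Baldoni, N.~Berline, J.~A. De~Loera, M.~K\"oppe, and M.~Vergne, \emph{Intermediate sums on polyhedra II: Bidegree and Poisson formula}, Mathematika \textbf{62} (2016), 653--684.

\bibitem{Three} V.~Baldoni, N.~Berline, J.~A. De~Loera, M.~K\"oppe, and M.~Vergne, \emph{Three Ehrhart quasi-polynomials}, Algebr. Comb. \textbf{2} (2019), 379--416; arXiv:1410.8632.

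\bibitem{Bar} A.~I. Barvinok, \emph{Computing the Ehrhart quasi-polynomial of a rational simplex}, Math. Comp. \textbf{75} (2006), 1449--1466.

\bibitem{Bor} B.~Borda, \emph{Lattice points in algebraic cross-polytopes and simplices}, Discrete Comput. Geom. \textbf{60} (2018), 145--169.

\bibitem{BdS} E.~Breuillard and N.~de~Saxc\'e, \emph{A subspace theorem for manifolds}, arXiv:2101.04055, 2021.

\bibitem{EF} J.-H. Evertse and R.~G. Ferretti, \emph{A further improvement of the Quantitative Subspace Theorem}, Ann. of Math. \textbf{177} (2013), 513--590.

\bibitem{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{FT} A.~Frank and \'E.~Tardos, \emph{An application of simultaneous Diophantine approximation in combinatorial optimization}, Combinatorica \textbf{7} (1987), 49--65.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of Diophantine approximation: The lattice-points of a right-angled triangle}, Proc. London Math. Soc. (2) \textbf{20} (1922), 15--36.

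\bibitem{Henk} M.~Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{70} (2002), 377--384.

\bibitem{Law} J.~Lawrence, \emph{Polytope volume computation}, Math. Comp. \textbf{57} (1991), 259--271.

\bibitem{Ran} B.~Randol, \emph{On the number of integral lattice-points in dilations of algebraic polyhedra}, Internat. Math. Res. Notices (1997), no.~6, 259--270.

\bibitem{Roth} K.~F. Roth, \emph{On irregularities of distribution}, Mathematika \textbf{1} (1954), 73--79.

\bibitem{Sch} W.~M. Schmidt, \emph{Norm form equations}, Ann. of Math. \textbf{96} (1972), 526--551.

\bibitem{Sk93} M.~M. Skriganov, \emph{On integer points in polygons}, Ann. Inst. Fourier \textbf{43} (1993), 313--323.

\bibitem{Sk94} M.~M. Skriganov, \emph{Constructions of uniform distributions in terms of geometry of numbers}, Algebra i Analiz \textbf{6} (1994), no.~3, 200--230.

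\bibitem{Sk98} M.~M. Skriganov, \emph{Ergodic theory on $SL(n)$, Diophantine approximations and anomalies in the lattice point problem}, Invent. Math. \textbf{132} (1998), 1--72.

\bibitem{Sk26} M.~M. Skriganov, \emph{Integer points in a simplex and related Diophantine problems: Hardy--Littlewood asymptotics in higher dimensions}, arXiv:2605.14446, 2026.

\bibitem{Var} A.~N. Varchenko, \emph{Combinatorics and topology of the arrangement of affine hyperplanes in the real space}, Funct. Anal. Appl. \textbf{21} (1987), 9--19.

\end{thebibliography}
\end{document}
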